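\documentclass{article}

\usepackage{amsmath,amssymb,fullpage,times,amsthm}

\newtheorem*{sandwichability}{Sandwichability}
\newtheorem*{symmetry}{Symmetry and Convexity}
\newtheorem*{optimizer}{Entropic Optimizer}
\newtheorem*{original}{Original Statement}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Conv}{\mathrm{Conv}}

\begin{document}

\title{A Short Proof of Product Measure Approximation\\ for Symmetric Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly random member of a set of graphs is usually much harder to analyze than a graph with independent edges, so it pays to know when the former can be trapped between two graphs of the latter kind. Achlioptas and Siminelakis stated such a sandwich theorem for sets that are convex and symmetric with respect to a partition of the edges. We give a one-page proof, with a better exponent, of a corrected form of their theorem. A correction is unavoidable, since we show that the statement as printed is false. The original argument takes for granted that the entropy maximizer can be rounded to a feasible point. Our theorem holds for \emph{every} symmetric set, with a bound that depends on the rounding distance. It yields the original conclusion, with the original constants, whenever that rounding is possible, and in particular for all monotone convex sets.
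\end{abstract}

\section{Introduction}

The two oldest models of a random graph, $G(n,m)$ and $G(n,p)$, are interchangeable for most purposes~\cite{JLR}. One reason is that, when $p=m/\binom n2$ and $m$ is large, $G\sim G(n,m)$ can be generated together with $G^{\pm}\sim G(n,(1\pm\epsilon)p)$ in such a way that the inclusions
\begin{equation}\label{eq:sandwich}
G^-\subseteq G\subseteq G^+
\end{equation}
are very likely to hold. Any monotone question about $G$ then becomes a question about independent edges.

Achlioptas and Siminelakis~\cite{AS,ASicalp} proposed a broad extension of~\eqref{eq:sandwich}. Split the possible edges into $k$ parts, and let $S$ be a set of graphs in which membership is decided by the \emph{profile}, the vector counting the edges used from each part. Their main theorem asserts that if $S$ is convex, in a discrete sense recalled below, then a uniform member of $S$ is sandwiched by product measures. The edge probabilities come from the point $\m^*$ of largest entropy in the convex hull of the profiles. Their proof, the only one we know of, first derives a concentration inequality for the profile from Stirling's formula, a second-order Taylor estimate and a union bound over profiles. It then analyzes a coupling conditionally on a typical profile.

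\subsection{Our Contribution}

Write $U(S)$ for the uniform measure on $S$. For a symmetric matrix $\Q$, write $G(n,\Q)$ for the random graph that contains each pair $\{u,v\}$ independently with probability $Q_{uv}$. Entries outside $[0,1]$ are truncated to that interval.

\begin{sandwichability}[\cite{AS}]
We call $U(S)$ $(\epsilon,\delta)$-sandwichable by $\Q$ if some coupling of $G\sim U(S)$ with $G^\pm\sim G(n,(1\pm\epsilon)\Q)$ violates~\eqref{eq:sandwich} with probability at most $\delta$. We call it $(\epsilon,\delta)$-sandwichable if this holds for some $\Q$.
\end{sandwichability}

\noindent\emph{A Shorter Proof.} We show that no graph is much more likely under $U(S)$ than under the product measure defined by $\m^*$. Consequently, in bounding the probability that the coupling fails, we may pretend that the profile consists of independent binomial variables. What remains is to compare two independent binomials. No concentration theorem for $U(S)$ is needed.\smallskip

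\noindent\emph{A Necessary Correction.} We do not prove the main theorem of~\cite{AS} with its literal hypothesis, because it is false: Proposition~\ref{prop:counter} is a counterexample with $k=2$. The proof in~\cite{AS} uses convexity only to place a profile of $S$ within $\ell_1$-distance $k$ of $\m^*$, and convexity does not guarantee one. Under that proximity hypothesis we prove the full conclusion, for all $k$ and all $\epsilon$. We also prove the extension to arbitrary distances that is announced, without proof, in~\cite[Section~5]{AS}.

\begin{theorem}[Informal]
If $S$ is symmetric, and $\m^*$ is close to a profile of $S$ and far from leaving any part empty or full, then $U(S)$ is sandwichable by the product measure defined by $\m^*$.
\end{theorem}

\paragraph{Outline of the Paper}
Section~\ref{sec:motivation} credits the ideas we use, and Section~\ref{sec:applications} revisits the examples of~\cite{AS}. The formal statements are in Section~\ref{sec:results}, followed by an overview in Section~\ref{sec:overview} and a discussion in Section~\ref{sec:discussion}. Sections~\ref{sec:domination} and~\ref{sec:main} contain the entire proof of the main theorem. The counterexample and the sufficient conditions for rounding are verified in Section~\ref{sec:supp}.

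\section{Motivation}\label{sec:motivation}

\noindent{\bf Existing Tools.}
Comparing a constrained measure with a maximum-entropy product measure is an old idea. For $G(n,m)$ it appears as Pittel's inequality~\cite[Chapter~1]{JLR}. For general convex constraints it underlies Csisz\'ar's work on $I$-projections and conditional limit theorems~\cite{Cs75,Cs84}. Closest to our use of it, Barvinok and Hartigan~\cite{BH} observed that the maximum-entropy product measure is \emph{constant} on the $0$-$1$ solutions of a system of linear equations. Barvinok~\cite{B} used this fact to transfer probability estimates to random $0$-$1$ matrices with given margins. Inequality~\eqref{eq:lower} below is the one-sided form of their observation.

Our lower bound on $|S|$ is the usual estimate from the method of types~\cite[Chapter~11]{CT}, and Lemma~\ref{lm:race} is a standard Chernoff bound. The framework, the choice of product measure, and the coupling by uniform labels are those of~\cite{AS}. What we add is to apply the comparison directly to the failure probability of the coupling. Everything we use is proved below.\smallskip

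\noindent{\bf Why Not Convexity?}
The convexity of~\cite{AS} asks that every integer point in the convex hull of the profiles be a profile. In discrete convex analysis such sets are called \emph{hole-free}~\cite{MT}. The condition says nothing where the hull has no integer points, and a long segment may have none except for its two ends. The entropy can then peak in the middle, far from every graph in $S$. The stronger notion of \emph{integral convexity}~\cite{FT,MT} rules this out, and so does monotonicity when combined with convexity.

\section{Applications}\label{sec:applications}

By Proposition~\ref{prop:round}, the original conclusion is valid for every convex set that is closed under deleting edges. This covers most of the examples in~\cite{AS}.\smallskip

\noindent{\bf Budgets and Navigability.} The graphs whose total cost is at most a given budget form such a set whenever the edge costs are nonnegative. These are the sets to which the sandwich theorem is applied in~\cite{nav}.\smallskip

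\noindent{\bf Percolation Avoidance.} The constraint here bounds the operator norm of a matrix whose entries are nonnegative multiples of the edge counts. That norm is convex and nondecreasing in the counts, so the set is again covered.\smallskip

\noindent{\bf Linear Programs.} Systems $A\m\le\mathbf b$ with $A$ nonnegative are covered. For arbitrary $A$ the rounding distance must be taken into account, since our counterexample is defined by linear constraints.

\section{Definitions and Results}\label{sec:results}

Throughout, $n\ge2$, logarithms are natural, and a graph is identified with its edge set. Fix a partition $\mathcal P=(P_1,\dots,P_k)$ of the $N=\binom n2$ possible edges into nonempty parts, and let $p_i=|P_i|$. The profile of a graph $x$ is the vector $\m(x)$ with coordinates $m_i(x)=|x\cap P_i|$. For a nonempty set of graphs $S$, let $\m(S)=\{\m(x):x\in S\}$. The next two definitions are from~\cite{AS}.

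\begin{symmetry}
The set $S$ is $\mathcal P$-symmetric if it contains every graph whose profile lies in $\m(S)$ (equivalently, if it is preserved by permuting edges within parts). Such a set is convex if every integer point of $\Conv(\m(S))$ lies in $\m(S)$.
\end{symmetry}

\begin{optimizer}
On the box $\prod_i[0,p_i]$, consider the continuous, strictly concave function
\[
H(\y)=-\sum_{i=1}^k\left[y_i\log\frac{y_i}{p_i}+(p_i-y_i)\log\Bigl(1-\frac{y_i}{p_i}\Bigr)\right] \enspace .
\]
Let $\m^*$ be its maximizer on $\Conv(\m(S))$, and let $\Q^*$ give probability $q_i=m_i^*/p_i$ to each edge of $P_i$.
\end{optimizer}

\begin{definition}
The thickness, condition number and rounding distance of $S$ are, respectively,
\[
\mu=\min_{i}\min\{m_i^*,\,p_i-m_i^*\}\,,\qquad
\lambda=\frac{5k\log n}{\mu}\,,\qquad
\Delta=\min_{\vv\in\m(S)}\|\vv-\m^*\|_1 \enspace .
\]
\end{definition}

In the terminology of~\cite{AS}, a set with $\Delta\le D$ is $D$-unimodal. The main result of that paper (we quote the arXiv version) amounts to the following.

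\begin{original}
If $S$ is $\mathcal P$-symmetric and convex and $\epsilon>\sqrt{12\lambda}$, then $U(S)$ is $(\epsilon,\delta_0)$-sandwichable with $\delta_0=2\exp[-\mu(\epsilon^2/12-\lambda)]$.
\end{original}

\begin{proposition}\label{prop:counter}
The Original Statement is false. For every $n\equiv3\pmod 4$ with $n\ge7$, there are a partition with $k=2$ and a convex symmetric set $S$ with $\mu=2\lfloor N/8\rfloor$, such that $U(S)$ is not $(1/4,\delta)$-sandwichable for any $\delta<1/2-8/\mu$.
\end{proposition}

For these sets and $\epsilon=1/4$, both $\lambda$ and $\delta_0=2n^{10}e^{-\mu/192}$ tend to $0$, whereas every coupling fails with probability at least $1/2-o(1)$. Our main theorem replaces convexity by an explicit dependence on $\Delta$.

\begin{theorem}[Main result]\label{thm:main}
For every partition $\mathcal P$, every $\mathcal P$-symmetric set $S$ and every $0<\epsilon<1$, the measure $U(S)$ is $(\epsilon,\delta)$-sandwichable by $\Q^*$ with
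\[
\delta=n^{2k+2\Delta}\,e^{-\epsilon^2\mu/6} \enspace .
\]
\end{theorem}

\begin{corollary}\label{cor:original}
Let $S$ be $\mathcal P$-symmetric with $\mu>0$ and $\Delta\le D$, and put $\lambda_D=(2D+3k)\log n/\mu$. For every $\epsilon>0$, the measure $U(S)$ is $(\epsilon,\delta)$-sandwichable with $\delta=2\exp[-\mu(\epsilon^2/12-\lambda_D)]$. In particular, the conclusion of the Original Statement holds whenever $\Delta\le k$.
\end{corollary}

\begin{proof}
For $\epsilon<1$, the stated value is $2n^{3k+2D}e^{-\epsilon^2\mu/12}$, which exceeds the bound of Theorem~\ref{thm:main}. For $\epsilon\ge1$, give every edge probability $1/2$, so that $G^-$ is empty and $G^+$ is complete. Finally, $\lambda_k=\lambda$.
\end{proof}

The hypothesis $\Delta\le k$ is the one that is used in~\cite{AS}, where $\m^*$ is rounded to an integer point and the result is treated as a profile of $S$. It is automatic in two broad cases. Recall that a set $M\subseteq\mathbb Z^k$ is \emph{integrally convex} if each $\y\in\Conv(M)$ is a convex combination of points $\vv\in M$ with $\|\vv-\y\|_\infty<1$. For $k=1$ this is the same as convexity.

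\begin{proposition}\label{prop:round}
A $\mathcal P$-symmetric set $S$ has $\Delta\le k$ if (a) $S$ is convex and is closed under deleting edges or under adding edges, or (b) $\m(S)$ is integrally convex.
\end{proposition}

Theorem~\ref{thm:main} rests on the following pointwise comparison.

\begin{theorem}[Domination]\label{thm:dom}
Let $S$ be $\mathcal P$-symmetric with $\mu>\Delta$, and let $K=n^{2\Delta}\prod_{i}(p_i+1)$. Every graph is at most $K$ times as likely under $U(S)$ as under $G(n,\Q^*)$.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

\noindent{\bf Domination.} The negative log-likelihood of a product measure, viewed as a function of the profile, is a tangent plane of $H$. At $\m^*$, this shows that each graph of $S$ has probability at least $e^{-H(\m^*)}$. At a profile of $S$ near $\m^*$, it shows that $|S|$ is not much smaller than $e^{H(\m^*)}$.\smallskip

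\noindent{\bf Coupling.} Each edge receives a random label, and all three graphs take edges in increasing order of label within each part. The inclusions thereby reduce to inequalities between edge counts. The profile of $G$ is independent of the labels, so at the cost of a factor $K$ we can change its law to a product of binomials.

\section{Discussion}\label{sec:discussion}

The proof uses only that $\m^*$ maximizes $H$ on \emph{some} convex subset of the box that contains $\m(S)$. Theorem~\ref{thm:main} therefore remains true if $\Conv(\m(S))$ is replaced by any such compact convex set, with $\Q^*$, $\mu$ and $\Delta$ defined accordingly. For a budget constraint with nonnegative costs, one may thus optimize over the linear relaxation, which is easier to describe than the integer hull. Rounding down still gives $\Delta\le k$.

We neither use nor reprove the concentration inequality of~\cite{AS}. It too needs a further hypothesis: in our counterexample, $|m_1(x)-m_1^*|=m_1^*/2$ for every $x\in S$.

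\section{Proof of Theorem~\ref{thm:dom}}\label{sec:domination}

For $\y$ in the interior of the box, let $\nu_\y$ be the product measure that gives probability $y_i/p_i$ to each edge of $P_i$. The quantity
\[
-\log\nu_\y(x)=-\sum_{i}\left[m_i(x)\log\frac{y_i}{p_i}+(p_i-m_i(x))\log\Bigl(1-\frac{y_i}{p_i}\Bigr)\right]
\]
is an affine function of $\m(x)$. It takes the value $H(\y)$ at $\y$, and its $i$-th slope is $\log\frac{p_i-y_i}{y_i}=\partial_iH(\y)$. Hence
\begin{equation}\label{eq:tangent}
-\log\nu_\y(x)=H(\y)+\nabla H(\y)\cdot(\m(x)-\y) \enspace .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Choose $\w\in\m(S)$ with $\|\w-\m^*\|_1=\Delta$. Since $\mu>\Delta$, both $\m^*$ and $\w$ are interior points, and so $1\le w_i\le p_i-1$ for all $i$. Fix $x\in S$; other graphs have probability zero under $U(S)$.

The segment from $\m^*$ to $\m(x)$ lies in $\Conv(\m(S))$, so optimality gives $\nabla H(\m^*)\cdot(\m(x)-\m^*)\le0$. By~\eqref{eq:tangent},
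\begin{equation}\label{eq:lower}
\nu_{\m^*}(x)\ge e^{-H(\m^*)} \enspace .
\end{equation}

Since $H$ is concave and $|\partial_iH(\w)|\le\log p_i\le2\log n$,
\begin{equation}\label{eq:round}
H(\m^*)\le H(\w)+\nabla H(\w)\cdot(\m^*-\w)\le H(\w)+2\Delta\log n \enspace .
\end{equation}

Every graph with profile $\w$ belongs to $S$ and, by~\eqref{eq:tangent}, has mass $e^{-H(\w)}$ under $\nu_\w$. Under $\nu_\w$ the edge counts are independent $\mathrm{Bin}(p_i,w_i/p_i)$ variables, and $w_i$ is the likeliest of the $p_i+1$ values of the $i$-th one.\footnote{The probability of $j+1$ divided by that of $j$ is $\frac{(p_i-j)w_i}{(j+1)(p_i-w_i)}$, which is above $1$ for $j<w_i$ and below $1$ for $j\ge w_i$.} Therefore
\begin{equation}\label{eq:count}
|S|\,e^{-H(\w)}\ge\nu_\w(\{z:\m(z)=\w\})\ge\prod_{i}\frac1{p_i+1} \enspace .
\end{equation}
Together, \eqref{eq:lower}--\eqref{eq:count} give $|S|\,\nu_{\m^*}(x)\ge1/K$. As $\nu_{\m^*}$ is the law of $G(n,\Q^*)$, this is the claim.
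\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Basic Comparison Lemma}

\begin{lemma}\label{lm:race}
If $A$ and $B$ are independent binomial variables with means $a>b>0$, then $\P(A<B)\le e^{-(\sqrt a-\sqrt b)^2}$.
\end{lemma}

\begin{proof}
If $Z\sim\mathrm{Bin}(p,r)$ and $t>0$, then $\E\,t^Z=(1+r(t-1))^p\le e^{(t-1)\E Z}$. Taking $t=\sqrt{a/b}>1$, we get
\[
\P(A<B)\le\E\,t^{B-A}\le e^{b(t-1)+a(1/t-1)}=e^{-(\sqrt a-\sqrt b)^2} \enspace .\qedhere
\]
\end{proof}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu\le\Delta$, then $\delta\ge n^{2\Delta}e^{-\Delta/6}\ge1$ and there is nothing to prove. So let $\mu>\Delta$.

Give the edges independent uniform labels in $(0,1)$. Independently of the labels, let $\mathbf V$ be the profile of a uniform member of $S$. From each part $P_i$, put into $G$ the $V_i$ edges with the smallest labels, and put into $G^\pm$ the edges with labels below $(1\pm\epsilon)q_i$. Then $G^\pm\sim G(n,(1\pm\epsilon)\Q^*)$. Given $\mathbf V$, the graph $G$ is uniform among the graphs with that profile, so $G\sim U(S)$ by symmetry.

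Let $X_i^\pm=m_i(G^\pm)$. Within $P_i$ the three graphs are initial segments of one ordering, so~\eqref{eq:sandwich} fails exactly when $V_i<X_i^-$ or $X_i^+<V_i$ for some $i$. Let $\mathbf Y$ be the profile of a sample from $G(n,\Q^*)$, also independent of the labels, so that $Y_i\sim\mathrm{Bin}(p_i,q_i)$. By Theorem~\ref{thm:dom}, $\P(\mathbf V=\vv)\le K\,\P(\mathbf Y=\vv)$ for all $\vv$. Conditioning on the labels, we may therefore replace $\mathbf V$ by $\mathbf Y$ at the cost of a factor $K$:
\[
\P\bigl(\text{\eqref{eq:sandwich} fails}\bigr)\le K\sum_{i=1}^k\Bigl[\P(Y_i<X_i^-)+\P(X_i^+<Y_i)\Bigr] \enspace .
\]
If $(1+\epsilon)q_i\ge1$, then $X_i^+=p_i$ and $\P(X_i^+<Y_i)=0$. Every other term compares independent binomials with means $m_i^*$ and $(1\pm\epsilon)m_i^*$. Since
\[
\bigl(\sqrt{1\pm\epsilon}-1\bigr)^2=\frac{\epsilon^2}{(1+\sqrt{1\pm\epsilon}\,)^2}\ge\frac{\epsilon^2}{(1+\sqrt2)^2}\ge\frac{\epsilon^2}{6}
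\]
and $m_i^*\ge\mu$, Lemma~\ref{lm:race} bounds each such term by $e^{-\epsilon^2\mu/6}$. The failure probability is thus at most $2kKe^{-\epsilon^2\mu/6}$. Finally, $p_i+1\le N+1\le n^2/2$ and $2k\le2^k$, so $2kK\le n^{2k+2\Delta}$.
\end{proof}

\begin{remark}
For $\epsilon<1$, truncation can be avoided by using $\min\{q_i,1/(1+\epsilon)\}$ in place of $q_i$. In the coupling above, this leaves $G^+$ unchanged and can only shrink $G^-$.
\end{remark}

\section{Supplementary Proofs}\label{sec:supp}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Here $N$ is odd. Let $a=\lfloor N/8\rfloor$, and split the edges into parts of sizes $p_1=4a$ and $p_2=N-4a=2b+1$, so that $p_2\ge p_1$. Let $S$ consist of all graphs with profile
\[
(a,\,b)\qquad\text{or}\qquad(3a,\,b+1) \enspace .
\]
Between these two points the second coordinate is not an integer, so $S$ is convex. Their midpoint $(p_1/2,p_2/2)$ maximizes $H$ on the whole box. It is therefore $\m^*$, and $\mu=2a$ (while $\Delta=a+1/2$). Complementation exchanges the two profiles, so each has probability $1/2$ under $U(S)$.

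Take any $\Q$ and any coupling with $\epsilon=1/4$, and let $X^\pm=m_1(G^\pm)$. Each of $X^\pm$ is a sum of $4a$ independent indicators, so its variance is at most $a$. Moreover $\E X^+\le\frac53\,\E X^-$, so either $\E X^-\ge3a/2$ or $\E X^+\le5a/2$.

In the first case, Chebyshev's inequality gives $\P(X^-\le a)\le4/a$. Thus, with probability at least $1/2-4/a$, we have $m_1(G)=a<X^-$, and so $G^-\not\subseteq G$. In the second case it gives $\P(X^+\ge3a)\le4/a$. Thus, with probability at least $1/2-4/a$, we have $m_1(G)=3a>X^+$, and so $G\not\subseteq G^+$. Either way, \eqref{eq:sandwich} fails with probability at least $1/2-8/\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
(a) Suppose that $S$ is closed under deleting edges. Setting one coordinate to zero is a linear map that sends $\m(S)$ into itself, and hence sends $\Conv(\m(S))$ into itself. Being convex, the hull is then closed under lowering a coordinate to any nonnegative value. It therefore contains the integer point $(\lfloor m_1^*\rfloor,\dots,\lfloor m_k^*\rfloor)$, which lies in $\m(S)$ because $S$ is convex. If $S$ is closed under adding edges, apply this to the complements of its members; the reflection $y_i\mapsto p_i-y_i$ preserves $H$ and distances.

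(b) The definition, applied to $\y=\m^*$, provides some $\vv\in\m(S)$ with $\|\vv-\m^*\|_\infty<1$.
\end{proof}

\end{document}
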